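\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_2}

\title{Covers of Bivariate Bicycle Codes Beyond Square-Root Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit sequence of binary bivariate bicycle (BB) codes with weight 9 checks, four logical qubits and distance $\Omega(n^{\alpha})$, where $\alpha=\log 20/\log 320>0.519$. To our knowledge, these are the first BB codes, and the first Abelian two-block codes, of bounded check weight whose distance is proved to grow faster than $\sqrt n$. Every code in the sequence is a cover of a single $[[18,4,3]]$ code. We also disprove the conjecture of Symons, Rajput and Browne that an $h$-cover of an $[[n,k,d]]$ BB code has distance $d\le d_h\le hd$. Both inequalities fail by arbitrarily large factors for connected double covers with weight 6 checks, even when the number of logical qubits is unchanged. If that number is allowed to increase, a triple cover can reduce the distance from $\Omega(\sqrt n)$ to at most 6. The qudit version of the conjecture fails over every finite field.
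\end{abstract}

\tableofcontents

\section{Introduction}

For nearly twenty years, the best known quantum low-density parity check (qLDPC) codes on $n$ qubits had distance $\sqrt n$ up to logarithmic factors \cite{FML}. Fibre bundle codes \cite{HHO} were the first to improve the exponent. They were followed by lifted and balanced products \cite{PK,BE}, and then by asymptotically good codes \cite{PKgood}. The distance proofs for these three constructions, and for the good codes, rely on expander graphs.

Bivariate bicycle (BB) codes \cite{Bravyi} are much simpler objects. A BB code is specified by two polynomials, and its checks are the translates of one $X$ check and one $Z$ check on a torus. Like the generalised bicycle codes \cite{KP}, they are Abelian two-block group algebra codes \cite{LP}. Small instances have excellent parameters, but the distance scaling attainable at a fixed check weight $w$ is unknown. The distance is at most $O(n^{1-1/(w-2)})$ \cite{Arnault,Hopkin}. In the other direction, Wang and Pryadko proved that $\Omega(\sqrt n)$ is attainable, and their numerical data could not decide whether a larger exponent is possible \cite{WP}. Explicit families with proved distances, such as those of \cite{KalP,Aswanth}, have not passed $\sqrt n$ as far as we know.

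Symons, Rajput and Browne \cite{SRB} proposed growing BB codes by taking covers of their Tanner graphs. For an $h$-cover with parameters $[[hn,k_h,d_h]]$ of an $[[n,k,d]]$ code, they proved that $k_h\ge k$, that $d_h\le hd$ if $h$ is odd, and that $d_h\ge d$ if $h$ is odd and $k_h=k$. They conjectured that $d\le d_h\le hd$ holds for all covers. They also asked whether sequences of covers can go beyond the scaling of two-dimensional local codes and reach the higher-dimensional upper bounds. Covers of general CSS codes were introduced by Gu\'emard \cite{Guemard}. More recent work treats covers of coset-based and lifted product codes \cite{Aydin,Hirasaki} and gives another proof that $k_h\geq k$ \cite{Sabo}.

In this work, we show that covers do go beyond two-dimensional scaling. We give an $[[18,4,3]]$ BB code with weight 9 checks, and an explicit sequence of covers of it with $h$ odd, $k_h=k$ and
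\[
d_h=\Omega(h^{\alpha}),\qquad \alpha=\frac{\log 20}{\log 320}=0.5193\ldots
\]
For these covers the bound of \cite{SRB} reads $d_h\geq 3$. Our proof is elementary and uses neither expanders nor randomness. The result is asymptotic. We make no claim about practical block lengths, and we do not reach the upper bound $O(n^{6/7})$ for weight 9.

We then show that the conjecture is false for connected codes with three terms in each polynomial. A double cover with $k_h=k$ can multiply the distance by an arbitrarily large factor, and it can also divide the distance by an arbitrarily large factor. A triple cover with $k_h>k$ can reduce it from $\Omega(\sqrt n)$ to a constant. Thus none of the hypotheses in the two distance bounds of \cite{SRB} can be omitted.

Several of our tools come from earlier work. One of our two check polynomials is a binomial, so the codes are twisted products with a circle, as in \cite{FML,HHO,PK}. Multiplication by a partial geometric sum is used by Panteleev and Kalachev \cite{PK}, and subdividing the circle is a form of distance balancing \cite{Hastings}. Bounding a weight by the rank of a matrix of evaluations is classical for cyclic codes \cite{vLW}, and self-similarity under squaring is the basic tool for fractal codes \cite{Haah,Yoshida}. The new ingredient is a six-term polynomial whose roots are the ratios of the roots of a trinomial. The ratio structure makes the rank bound strong. At the same time, all linear recurrence sequences built from these roots turn out to be fairly dense. Together, these two properties take the place of expansion.

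Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} constructs the sequence of covers and proves the distance bound. Section \ref{sec:counter}, which can be read independently of Section \ref{sec:main}, contains the counterexamples.

\section{Preliminaries}
\label{sec:prelim}

We write $\bbF_4=\{0,1,\omega,\omega^2\}$ with $\omega^2=\omega+1$, and $\Fbar$ for an algebraic closure. The weight $|u|$ of a polynomial or group algebra element $u$ is its number of non-zero terms.

\subsection{Bivariate Bicycle Codes and Their Covers}

\begin{dfn}[\textbf{BB Code}]
Let $G=\bbZ_l\times\bbZ_m$ and $R=\bbF_2[G]=\bbF_2[x,y]/(x^l-1,y^m-1)$. For $A,B\in R$, the code $Q(A,B,l,m)$ is the CSS code on $n=2lm$ qubits with $H_X=(A\ \ B)$ and $H_Z=(B^T\ \ A^T)$. Its check weight is $|A|+|B|$.
\end{dfn}

\begin{dfn}[\textbf{Cycles and Boundaries}]
A pair $(u,v)\in R^2$ is a \textit{cycle} if $Au=Bv$, and a \textit{boundary} if it equals $(Bw,Aw)$ for some $w\in R$. A cycle is \textit{non-trivial} if it is not a boundary. Its weight is $|u|+|v|$. We use the same words over quotient rings of $R$.
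\end{dfn}

We use three standard facts, which hold for any number of terms in $A$ and $B$ \cite{Bravyi,LP}. First, $k=2\dim_{\bbF_2}R/(A,B)$. Second, the $X$ and $Z$ distances agree, so $d$ is the least weight of a non-trivial cycle. Third, the Tanner graph is connected if $G$ is generated by the ratios of pairs of terms of $A$ together with the ratios of pairs of terms of $B$.

\begin{dfn}[\textbf{Cover Code}]
A code $\tilde Q$ is an $h$\textit{-cover} of $Q$ if its Tanner graph is an $h$-sheeted cover of the Tanner graph of $Q$.
\end{dfn}

By \cite[Section 3]{SRB}, $Q(\tilde A,\tilde B,\tilde l,\tilde m)$ is an $h$-cover of $Q(A,B,l,m)$, with $h=\tilde l\tilde m/(lm)$, provided that $l\mid\tilde l$, $m\mid\tilde m$, and reducing exponents modulo $l$ and $m$ maps the terms of $\tilde A$ and $\tilde B$ bijectively to those of $A$ and $B$ respectively. All covers below are of this form.

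\subsection{Detecting Logical Operators}

Write $G=G'\times G''$, where $|G'|$ is odd and $|G''|$ is a power of two. A character $\chi\colon G'\to\Fbar^{\times}$ whose values generate the field $\bbF_\chi$ gives a surjection $R\to R_\chi=\bbF_\chi[G'']$. The following observation is standard.

\begin{lem}
\label{lem:local}
Suppose that $A$ or $B$ is a unit in $R_\psi$ for every character $\psi$ that is not Galois conjugate to $\chi$. Then $R/(A,B)\cong R_\chi/(A,B)$, and a cycle is non-trivial if and only if its image over $R_\chi$ is non-trivial.
\end{lem}

\begin{proof}
Since $\bbF_2[G']$ is semisimple, $R$ is the product of the rings $R_\psi$, with one factor for each Galois class. Cycles, boundaries and $R/(A,B)$ split accordingly. In a factor where $A$ is a unit, the quotient vanishes and each cycle $(u,v)$ is the boundary with $w=v/A$. The case where $B$ is a unit is symmetric.
\end{proof}

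\begin{rmk}
\label{rmk:F4}
Suppose that $G=G_0\times\langle y\rangle$, with $y$ of order 3. The substitutions $y=1$ and $y=\omega$ give $R\cong\bbF_2[G_0]\times\bbF_4[G_0]$, and neither increases weights. Conversely, each non-zero element of $\bbF_4$ is the value at $\omega$ of one of the binomials $y+y^2$, $1+y^2$, $1+y$, all of which vanish at $y=1$. So each cycle over $\bbF_4[G_0]$ is the image of a binary cycle of twice its weight. \hfill$\blacksquare$
\end{rmk}

\section{A Sequence of Cover Codes Beyond Square-Root Distance}
\label{sec:main}

Throughout this section, $j\ge1$ is an integer and
\[
q=4^j,\qquad \Pi=1+q+q^2+q^3+q^4 .
\]
For odd positive integers $N$ and $r$, let $\tilde Q_{j,N,r}=Q(\tilde A,\tilde B,Nr,3)$, where $X=x^r$ and
\begin{equation}
\label{eq:code}
\begin{split}
\tilde A&=1+x^{2q},\\
\tilde B&=y+X^{q}+(1+y)X^{q+1}+y^2X^{q^2+q}+X^{q^2+q+1}+yX^{(q+1)^2}.
\end{split}
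\end{equation}
Our main results are the following two theorems.

\begin{thm}
\label{thm:main}
There is an absolute constant $0<c_0\le1$ with the following property. If $N$ and $r$ are odd and $N\ge3(q+1)\Pi$, then $\tilde Q_{j,N,r}$ has a connected Tanner graph, weight 9 checks, and parameters
\[
n=6Nr,\qquad k=4,\qquad d\ge(q+1)\min\{r,\ c_0100^j\}.
\]
\end{thm}

\begin{thm}
\label{thm:sequence}
Let $N=3(q+1)\Pi$ and $r=100^j+3$. For every $j\geq1$, the code $\tilde Q_{j,N,r}$ is an $h$-cover, with $h=Nr/3$ odd, of the $[[18,4,3]]$ code
\[
Q\big(1+x^2,\ (1+x+x^2)(1+y)+x^2y^2,\ 3,\ 3\big).
\]
It has $k_h=4$ and $d_h\ge c_0\,(n_h/144)^{\alpha}$, where $n_h=18h$ and $\alpha=\log20/\log320$.
\end{thm}

The proof reduces a logical operator of $\tilde Q_{j,N,r}$ to $r$ logical operators $(u,v)$ of a smaller code, defined on a circle of length $N$. In the smaller code there are two possibilities. If $(u,v)$ leaves a long gap on the circle, a rank argument gives $|u|>q$. If $u$ is lighter than this, then $v$ must follow a non-zero linear recurrence sequence along much of the circle, and we show that such sequences have density $\delta=\Omega(100^j/q^4)$. Choosing $r$ to balance the two cases gives $d^2/n=\Omega(q\delta)$, and $q\delta=\Omega((100/64)^j)$ is unbounded.

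\subsection{The Check Polynomial and Its Roots}

Setting $y=\omega$ in $\tilde B$ gives
\begin{equation}
\label{eq:f}
\begin{split}
f(X)&=\omega+X^q+\omega^2X^{q+1}+\omega^2X^{q^2+q}+X^{q^2+q+1}+\omega X^{(q+1)^2}\\
&=\omega(1+X^{q+1})^{q+1}+X^q(1+X)^{q^2+1}.
\end{split}
\end{equation}

\begin{dfn}[\textbf{Ratio Set}]
Let $S\subset\Fbar$ be the set of roots of $T^{q+1}+\omega T+1$. Its \textit{ratio set} is $V=\{s/t: s,t\in S\}$.
\end{dfn}

Trinomials of this shape are well studied \cite{Bluher}. We use only the fact that the $q$-th power map acts on their roots by a M\"obius transformation, here $s^q=\omega+1/s$.

Put $e_\nu=1+q+\dots+q^{\nu-1}$, so that $e_5=\Pi$. List the elements of $\bbF_4$ as $(\beta_1,\beta_2,\beta_3,\beta_4)=(0,\omega^2,1,\omega)$, and define rational functions of two variables by
\[
\phi_\nu=\frac{s+\beta_\nu}{t+\beta_\nu}\quad(1\le\nu\le4),\qquad E=\phi_1+\phi_3=\frac{s+t}{t(t+1)} .
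\]
They do not depend on $q$, and they satisfy
\begin{equation}
\label{eq:inverse}
Et=1+\phi_3,\qquad Es=\phi_1(1+\phi_3).
\end{equation}

\begin{lem}
\label{lem:roots}
We have $|S|=q+1$ and $S\cap\bbF_4=\emptyset$. If $s,t\in S$ and $z=s/t$, then
\begin{equation}
\label{eq:powers}
z^{e_\nu}=\phi_\nu(s,t)\quad(1\le\nu\le4),\qquad z^{\Pi}=1 .
\end{equation}
Moreover $|V|=q^2+q+1$, and
\begin{equation}
\label{eq:factor}
f=(1+X^q)\,g,\qquad\text{where}\quad g=\omega\prod_{z\in V}(X+z)\in\bbF_4[X].
\end{equation}
\end{lem}

\begin{proof}
At a root $s$, the derivative of the trinomial is $s^q+\omega=1/s\ne0$. Hence $|S|=q+1$. If $s^{e_\nu}=as+b$ with $a,b\in\bbF_4$, then
\[
s^{e_{\nu+1}}=s(as+b)^q=a(\omega s+1)+bs .
\]
The powers $s^{e_1},\dots,s^{e_5}$ are therefore
\[
s,\qquad \omega(s+\omega^2),\qquad \omega(s+1),\qquad s+\omega,\qquad 1 .
\]
None of them is zero, so $s\notin\bbF_4$. Dividing by the same expressions in $t$ gives \eqref{eq:powers}.

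If $s\ne t$, then $E(s,t)\ne0$, so \eqref{eq:inverse} and \eqref{eq:powers} recover $s$ and $t$ from $z$. Thus $V\setminus\{1\}$ has $q(q+1)$ elements. Next,
\[
1+z=\frac{s+t}{t},\qquad 1+z^{q+1}=\frac{\omega(s+t)}{t^{q+1}},\qquad (s+t)^q=\frac{s+t}{st}.
\]
It follows that both summands in the second line of \eqref{eq:f} take the value $(s+t)^{q+1}/t^{(q+1)^2}$ at $z$, so $f(z)=0$. The same line shows that $(1+X)^{q+1}$ divides $f$. This accounts for all $q(q+1)+(q+1)=\deg f$ roots, which proves \eqref{eq:factor}.
\end{proof}

The ratio structure gives our first weight bound.

\begin{lem}
\label{lem:rank}
If $u\in\Fbar[X]$ vanishes on $V\setminus\{1\}$ and $u(1)\ne0$, then $|u|\ge q+1$.
\end{lem}

\begin{proof}
The matrix $(u(s/t))_{s,t\in S}$ is $u(1)$ times the identity, so it has rank $q+1$. It is also the sum of $|u|$ matrices of rank one, since a term $aX^i$ of $u$ contributes $(as^it^{-i})_{s,t\in S}$.
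\end{proof}

\subsection{Weights of Recurrence Sequences}

Our second weight bound concerns sequences whose frequencies lie in $V$. By \eqref{eq:powers}, these sequences have period $\Pi$.

\begin{thm}
\label{thm:density}
There is an absolute constant $0<c_0\le1$ such that every non-zero sequence of the form $\xi_i=\sum_{z\in V}\gamma_zz^i$, with $\gamma_z\in\Fbar$, has at least $c_0100^j$ non-zero entries among any $\Pi$ consecutive entries.
\end{thm}

We will write the index as $i=\mu\cdot e$, where $\mu\in\bbZ^4$ and $e=(e_1,\dots,e_4)$, and choose the binary digits of $\mu$ one level at a time. The next two lemmas ensure that at least ten of the sixteen choices at each level lead to a non-zero entry. We identify $\bbF_2^4$ with $\{0,1\}^4$, and for $c\in\bbF_2^4$ we put
\[
p_c(T)=\prod_{\nu=1}^4(T+\beta_\nu)^{c_\nu},\qquad \rho_c(T)=\frac{p_c'(T)}{p_c(T)}=\sum_{\nu=1}^4\frac{c_\nu}{T+\beta_\nu}.
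\]

\begin{lem}
\label{lem:seven}
Let $s,t\in\Fbar\setminus\bbF_4$ be distinct. Then any seven of the sixteen vectors
\[
\mathbf w_c=\big(1,\ \rho_c(s),\ \rho_c(t),\ \rho_c(s)\rho_c(t)\big),\qquad c\in\bbF_2^4,
\]
span $\Fbar^{\,4}$.
\end{lem}

\begin{proof}
The maps $c\mapsto\rho_c(s)$ and $c\mapsto\rho_c(t)$ are additive. They are also injective. Indeed, for $c\ne0$ the polynomial $p_c$ is non-constant and squarefree, so $p_c'$ is a non-zero polynomial of the form $aT^2+b$ over $\bbF_4$, and it has no root outside $\bbF_4$.

We must show that a non-zero linear equation
\[
\lambda_0+\lambda_1\rho_c(s)+\lambda_2\rho_c(t)+\lambda_3\rho_c(s)\rho_c(t)=0
\]
has at most six solutions $c$.

Suppose first that $\lambda_3=0$. We may assume $(\lambda_1,\lambda_2)\neq(0,0)$, as otherwise there are no solutions. Since $s\ne t$, the rational function $\lambda_1/(s+T)+\lambda_2/(t+T)$ has degree one or two. It therefore takes at least three values on the five points of $\bbF_4\cup\{\infty\}$. All of these values, including the value $0$ at $\infty$, lie in the image of the additive map $c\mapsto\lambda_1\rho_c(s)+\lambda_2\rho_c(t)$. So that image has at least four elements, and there are at most four solutions.

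Otherwise, scale so that $\lambda_3=1$. The equation becomes
\[
(\rho_c(s)+\lambda_2)(\rho_c(t)+\lambda_1)=\lambda,\qquad\text{where }\lambda=\lambda_0+\lambda_1\lambda_2 .
\]
If $\lambda=0$, injectivity leaves at most two solutions. Let $\lambda\ne0$, and suppose that four distinct solutions sum to zero. The corresponding values $a_1,\dots,a_4$ of $\rho_c(s)+\lambda_2$ are distinct and non-zero, and additivity gives $\sum a_i=\sum\lambda/a_i=0$. Hence the coefficients of $T^3$ and $T$ in $\prod(T+a_i)$ vanish. This polynomial is then a square, although its roots are distinct, which is a contradiction. So different pairs of solutions have different non-zero sums in $\bbF_2^4$. Since $\binom72>15$, there are at most six solutions.
\end{proof}

For $\mu\in\bbZ^4$, write $\phi^\mu=\prod_\nu\phi_\nu^{\mu_\nu}$ and $\|\mu\|=\max_\nu|\mu_\nu|$. By \eqref{eq:powers}, we can regard $\phi^\mu$ as the function $z\mapsto z^{\mu\cdot e}$ on $V$.

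\begin{lem}
\label{lem:identities}
There is an absolute integer constant $C\ge1$ with the following property. For every $z_0\in V\setminus\{1\}$ there is a function $\Delta\colon V\to\Fbar$ with $\Delta(z_0)\ne0$ such that, for every seven-element set $J\subset\bbF_2^4$,
\[
\Delta\in\operatorname{span}\{\phi^\mu:\ \|\mu\|\le C,\ \ \mu\bmod2\in J\}.
\]
\end{lem}

\begin{proof}
We first treat $s$ and $t$ as indeterminates. Let $\mathcal L=\bbF_4[\phi_1^{\pm1},\dots,\phi_4^{\pm1}]\subset\bbF_4(s,t)$, and put
\[
P_c=p_c(s)p_c(t)=p_c(t)^2\phi^c .
\]
The ring $\bbF_4[s,t]$ is free over its subring of squares $\bbF_4[s^2,t^2]$, with basis $1,s,t,st$. For a four-element set $I\subset\bbF_2^4$, let $D_I$ be the determinant of the coordinates of $(P_c)_{c\in I}$ in this basis. Cramer's rule gives
\[
D_I=\sum_{c\in I}D_{I,c}P_c,
\]
where $D_I$ and the cofactors $D_{I,c}$ are squares of polynomials. By \eqref{eq:inverse}, any polynomial in $s$ and $t$ lies in $\mathcal L$ after multiplication by a large power of $E$. So for a large fixed integer $b$, the element $\Delta_I=E^{2b}D_I$ is a square in $\mathcal L$, and
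\begin{equation}
\label{eq:cramer}
\Delta_I=\sum_{c\in I}F_{I,c}^2\,\phi^c\qquad\text{with }F_{I,c}\in\mathcal L .
\end{equation}

The derivatives $\partial_s$ and $\partial_t$ kill squares. Hence $(P_c,\partial_sP_c,\partial_tP_c,\partial_s\partial_tP_c)$ is obtained from the coordinate vector of $P_c$ by a unitriangular matrix that does not depend on $c$. This vector of derivatives equals $P_c\mathbf w_c$, so
\begin{equation}
\label{eq:det}
\Delta_I=E^{2b}\Big(\prod_{c\in I}P_c\Big)\det(\mathbf w_c)_{c\in I}.
\end{equation}

Now write $z_0=s_0/t_0$ with distinct $s_0,t_0\in S$. Call $I$ \textit{good} if $\Delta_I(s_0,t_0)\ne0$. Neither $E$ nor any $P_c$ vanishes at $(s_0,t_0)$. By \eqref{eq:det} and Lemma \ref{lem:seven}, every seven-element set $J$ contains a good set. Let $\Delta\in\mathcal L$ be the product of $\Delta_I$ over all good $I$. As a function on $V$, it is non-zero at $z_0$.

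Given $J$, choose a good $I\subset J$ and expand the factor $\Delta_I$ by \eqref{eq:cramer}. The other factors of $\Delta$ are squares, and a square in $\mathcal L$ is a linear combination of monomials $\phi^{2\mu}$. So $\Delta$ is a linear combination of monomials $\phi^\mu$ with $\mu\bmod2\in I$. This is an identity in $\mathcal L$ that depends only on $I$ and on the collection of good sets. Only finitely many such identities arise as $j$ and $z_0$ vary, so one constant $C$ bounds all their exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
If $\gamma_z=0$ for all $z\ne1$, then $\xi$ is a non-zero constant, and the claim follows from $\Pi>100^j$. Otherwise, choose $z_0\ne1$ with $\gamma_{z_0}\ne0$, and take $\Delta$ from Lemma \ref{lem:identities}. For a function $F$ on $V$, put
\[
\Lambda(F)=\sum_{z\in V}\gamma_zF(z),\qquad\text{so that}\qquad\Lambda(\phi^\mu)=\xi_{\mu\cdot e}.
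\]
The sequences $(z^i)_i$ for $z\in V$ are linearly independent, so $\sum_z\gamma_z\Delta(z)^{q-1}z^i\ne0$ for some $i$. After shifting $\xi$, we may assume that $\Lambda(\Delta^{q-1})\ne0$.

For $0\le a\le2j$, define
\[
\Omega_a=\big\{\mu\in\bbZ^4:\ \|\mu\|\le C(2^a-1),\ \ \Lambda(\Delta^{q-2^a}\phi^\mu)\ne0\big\},
\]
where $\Delta^0=1$. We claim that $\Omega_a$ meets at least $10^a$ residue classes modulo $2^a\bbZ^4$. This holds for $a=0$, since $0\in\Omega_0$.

Let $a<2j$ and $\mu\in\Omega_a$. Call $c\in\bbF_2^4$ \textit{reachable} if $\mu+2^a\mu'\in\Omega_{a+1}$ for some $\mu'\equiv c\pmod2$. Take any seven-element set $J$. Raising the expansion in Lemma \ref{lem:identities} to the power $2^a$ writes $\Delta^{2^a}$ as a linear combination of the functions $\phi^{2^a\mu'}$ with $\|\mu'\|\le C$ and $\mu'\bmod2\in J$. Substitute this into
\[
\Lambda\big(\Delta^{q-2^{a+1}}\,\Delta^{2^a}\phi^\mu\big)\ne0 .
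\]
At least one of the resulting terms is non-zero, so $J$ contains a reachable element. Hence at most six elements are unreachable. The other ten or more give distinct classes modulo $2^{a+1}$ that meet $\Omega_{a+1}$ and reduce to the class of $\mu$ modulo $2^a$. The claim follows by induction.

Taking $a=2j$, we obtain at least $100^j$ vectors $\mu$ with $\|\mu\|\le C(q-1)$ and $\xi_{\mu\cdot e}\ne0$. This box is covered by $(8C)^4$ cubes with $q/4$ lattice points on each side. It remains to check that $\mu\mapsto\mu\cdot e\bmod\Pi$ is injective on each cube. If $\eta$ is the difference of two points of a cube, then
\[
\eta\cdot e=\sum_{i=0}^3\eta_i'q^i,\qquad\text{where}\quad\eta_i'=\sum_{\nu>i}\eta_\nu\quad\text{and}\quad|\eta_i'|<q .
\]
Thus $|\eta\cdot e|<q^4<\Pi$. If $\Pi$ divides $\eta\cdot e$, then $\eta\cdot e=0$, which forces $\eta'_0,\dots,\eta'_3$ to vanish in turn, and so $\eta=0$. The theorem follows with $c_0=(8C)^{-4}$.
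\end{proof}

\subsection{Bounds on Distance}

We now combine the two weight bounds on a circle of length $N$.

\begin{lem}
\label{lem:dichotomy}
Let $N\ge3(q+1)\Pi$ be odd. Suppose that $u,v\in\bbF_4[X]/(X^N-1)$ satisfy
\[
(1+X^{2q})u=fv,\qquad (u(1),v(1))\ne(0,0).
\]
Then $|u|\ge q+1$ or $|v|\ge(q+1)c_0100^j$.
\end{lem}

\begin{proof}
By \eqref{eq:factor}, the element $(1+X^q)u+gv$ is killed by $1+X^q$. Since $X^q$ generates the cyclic group of order $N$, all coefficients of this element are equal. Their sum is its value at $X=1$, which is zero because $g(1)=0$. As $N$ is odd, we conclude that
\begin{equation}
\label{eq:reduced}
gv=(1+X^q)u .
\end{equation}

Assume that $|u|\le q$. Choose $3(q+1)$ disjoint arcs in $\bbZ_N$, each of $\Pi$ consecutive positions. At most $2q$ of them meet the support of $u$ or of $X^qu$. Call the remaining arcs \textit{clean}. There are at least $q+1$ clean arcs.

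Suppose that $v$ vanishes on some clean arc. After a cyclic shift, $u$ and $v$ are then polynomials of degree less than $N-\Pi$. Since $q<\deg g<\Pi$, equation \eqref{eq:reduced} holds in $\bbF_4[X]$. Evaluating it at $z\in V\setminus\{1\}$ gives $u(z)=0$. At $X=1$, the right side has a multiple zero and $g$ has a simple zero, so $v(1)=0$. Hence $u(1)\ne0$, and Lemma \ref{lem:rank} contradicts $|u|\le q$.

So $v$ is non-zero on every clean arc. On such an arc, \eqref{eq:reduced} says that the coefficients of $v$ satisfy the linear recurrence defined by $g$. The polynomial $g$ is squarefree, and its root set $V$ is closed under inversion. Thus $v$ agrees on the arc with a non-zero sequence of the form $\sum_{z\in V}\gamma_zz^i$. By Theorem \ref{thm:density}, each clean arc contributes at least $c_0100^j$ to $|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $N>(q+1)^2$, the polynomials in \eqref{eq:code} have two and seven distinct terms. Put $W=x^{2q}$, which generates $\langle x\rangle$ because $Nr$ is odd. Both $W$ and $y$ occur as ratios of terms, so the Tanner graph is connected.

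The group has odd order. The polynomial $\tilde A$ vanishes only at characters with $x=1$, where $\tilde B=1+y+y^2$. So Lemma \ref{lem:local} applies with $\chi(x)=1$ and $\chi(y)=\omega$. It shows that $k=4$, and that a cycle is non-trivial exactly when its value at $\chi$ is non-zero.

Take a non-trivial cycle and set $y=\omega$, which does not increase its weight. We obtain $u,v\in\bbF_4[x]/(x^{Nr}-1)$ with
\begin{equation}
\label{eq:big}
(1+W)u=f(X)v,\qquad(u(1),v(1))\ne(0,0).
\end{equation}
The elements $1,W,\dots,W^{r-1}$ represent the cosets of $\langle X\rangle$ in $\langle x\rangle$. Let $\Sigma$ be their sum, and write
\[
u=\sum_{i=0}^{r-1}W^iu_i(X),\qquad\Sigma v=\sum_{i=0}^{r-1}W^iv_i(X),
\]
with $u_i,v_i\in\bbF_4[X]/(X^N-1)$. Since $\Sigma(1+W)=1+X^{2q}$, multiplying \eqref{eq:big} by $\Sigma$ and comparing cosets gives
\[
(1+X^{2q})u_i=fv_i\qquad(0\le i<r).
\]

Each term of $v$ contributes exactly one term, with the same coefficient, to each $v_i$. So $|v_i|\le|v|$ and $v_i(1)=v(1)$. Reducing \eqref{eq:big} modulo $X-1$, and using $f(1)=0$, shows that the values $u_i(1)$ are all equal. They sum to $u(1)$ and $r$ is odd, so $u_i(1)=u(1)$.

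Lemma \ref{lem:dichotomy} therefore applies to every pair $(u_i,v_i)$. If $|u_i|\ge q+1$ for all $i$, then $|u|\ge(q+1)r$. Otherwise $|v|\ge|v_i|\ge(q+1)c_0100^j$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sequence}]
Both $N$ and $r$ are odd, $3$ divides $N$, and $q\equiv r\equiv1\pmod3$. Reducing the exponents of $x$ modulo 3 sends $\tilde A$ to $1+x^2$. It sends the terms of $\tilde B$ to
\[
y,\quad x,\quad x^2,\quad x^2y,\quad x^2y^2,\quad 1,\quad xy,
\]
which are the seven distinct terms of the base polynomial $B$. So $\tilde Q_{j,N,r}$ is a cover of degree $Nr/3$.

The base code has $k=4$ by the same character argument as above, and $(1+x+x^2,0)$ is a non-trivial cycle. For any cycle $(u,v)$, setting $x=y=1$ shows that $|v|$ is even. A non-zero cycle of weight at most two would thus have $v=0$, or else $u=0$ and $|v|=2$. In the first case $u$ is invariant under $x$, so $|u|\geq3$. In the second case $B$ is invariant under an element of order 3, which is impossible as $|B|=7$. Hence $d=3$.

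Finally, $n_h=18(q+1)\Pi(100^j+3)\le144\,q^5100^j=144\cdot320^{2j}$, while Theorem \ref{thm:main} gives $d_h\ge c_0\,q\,100^j=c_0\,20^{2j}$.
\end{proof}

\begin{rmk}
One can also arrange that each code covers the one before it. Given $(j,N,r)$, put $l=Nr$ and choose a large $j'$ with $4^{j'}\equiv4^j\pmod l$. Let $r'$ be the least integer with $r'\ge100^{j'}$ and $r'\equiv r\pmod{2l}$. Let $N'$ be the least odd multiple of $l$ allowed by Theorem \ref{thm:main} for $j'$. Then $\tilde Q_{j',N',r'}$ covers $\tilde Q_{j,N,r}$. For large $j'$, both $N'$ and $r'$ are within a factor of two of their lower limits. Iterating gives an infinite tower of covers with $k=4$ and $d=\Omega(n^\alpha)$. \hfill$\blacksquare$
\end{rmk}

\section{Counterexamples to the Conjectured Distance Bounds}
\label{sec:counter}

We now turn to the conjecture that $d\le d_h\le hd$ for every cover \cite[Conjectures 1 and 2]{SRB}. The qubit codes in this section have connected Tanner graphs and three terms in each polynomial. The notation of Section \ref{sec:main} is no longer in force.

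\subsection{Double Covers}

Let $j$ be odd, and put
\[
q=2^j,\qquad M=q^2-1,\qquad r=2M+1 .
\]
Choose any $L\ge rM(qr+1)$ coprime to $2M$. Let $x,y,\sigma_1,\sigma_2$ generate a direct product of cyclic groups of orders $L,3,2,2$. This group is $\langle x\sigma_1\rangle\times\langle y\sigma_2\rangle\cong\bbZ_{2L}\times\bbZ_6$. Let $Q_2$ be the BB code on it defined by
\begin{equation}
\label{eq:tower}
A=y+\sigma_1y^2+\sigma_2x^M,\qquad B=\sigma_1+yx^r+y^2x^{qr}.
\end{equation}
Setting $\sigma_2=1$ gives a code $Q_1$ on $\bbZ_{2L}\times\bbZ_3$. Setting $\sigma_1=1$ as well gives a code $Q_0$ on $\bbZ_L\times\bbZ_3$. The terms of each polynomial stay distinct, since they have different powers of $y$. So $Q_1$ is a double cover of $Q_0$, and $Q_2$ is a double cover of $Q_1$.

\begin{thm}
\label{thm:double}
The codes $Q_0,Q_1,Q_2$ have connected Tanner graphs and $k=4$, and
\[
d(Q_0)\le3r,\qquad d(Q_1)\ge(4/3)^jr,\qquad d(Q_2)\le9r .
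\]
In particular, for double covers with $k_h=k$, the ratio $d_h/d$ can be arbitrarily large and arbitrarily close to zero.
\end{thm}

\begin{proof}
The ratios $\sigma_1y$ and $\sigma_2x^M/y$ generate the group, so the Tanner graphs are connected. The element $A^2=y+y^2+x^{2M}$ vanishes at a character of $\langle x,y\rangle$ only if $x=1$ and $y\ne1$. So Lemma \ref{lem:local} applies with $\chi(x)=1$ and $\chi(y)=\omega$. Put $\epsilon_i=1+\sigma_i$, so that $\epsilon_i^2=0$. Over $R_\chi$ we have
\begin{equation}
\label{eq:localAB}
A=\omega^2\epsilon_1+\epsilon_2,\qquad B=\epsilon_1,
\end{equation}
where $\epsilon_2=0$ for $Q_1$, and $\epsilon_1=\epsilon_2=0$ for $Q_0$. In each case $R_\chi/(A,B)\cong\bbF_4$, so $k=4$.

\textit{The code $Q_0$.} At $y=\omega$, its polynomials become
\[
a=1+x^M,\qquad b=1+\omega x^r+\omega^2x^{qr}.
\]
Let $P=1+T+T^q$. From $P+P^q=T+T^{q^2}$ we get $(1+T^M)/P=(1+P^{q-1})/T$. This polynomial has at most $3^j-1$ terms, because $P^{q-1}=\prod_{i<j}P^{2^i}$ is a product of $j$ trinomials with constant term 1. Now substitute $T=\omega x^r$, noting that $\omega^q=\omega^2$ and $\omega^M=1$. We obtain $H\in\bbF_4[x]$ with
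\begin{equation}
\label{eq:H}
bH=1+x^{rM},\qquad|H|\le3^j-1 .
\end{equation}
So $(\sum_{i<r}x^{iM},\,H)$ is a cycle over $\bbF_4$, and its first entry equals 1 at $x=1$. By Remark \ref{rmk:F4}, it is the image of a binary cycle $(u_0,v_0)$ of weight at most $2(r+3^j-1)\le3r$. This cycle is non-trivial, since the boundaries of $Q_0$ vanish at $\chi$.

\textit{The code $Q_2$.} The squares $A^2$ and $B^2$ do not involve $\sigma_1$ or $\sigma_2$. Squaring the cycle equation of $Q_0$ therefore gives $A^2u_0^2=B^2v_0^2$. So $(Au_0^2,Bv_0^2)$ is a cycle of $Q_2$ of weight at most $9r$. Over $R_\chi$, its first entry is $\omega^2\epsilon_1+\epsilon_2$. This is not a multiple of $B=\epsilon_1$, so the cycle is non-trivial.

\textit{The code $Q_1$.} Since $M\geq(4/3)^j$, it suffices to consider a non-trivial cycle of weight less than $rM$. Its exponents of $x$ miss at least $qr$ consecutive residues modulo $L$. After multiplying by a power of $x$, we may assume that they are all less than $L-qr$. Set $y=\omega$ and write the result as $(u+\epsilon_1u_1,\ v+\epsilon_1v_1)$, where $u,u_1,v,v_1\in\bbF_4[x]$. The check polynomials become $a+\omega^2\epsilon_1$ and $b+\epsilon_1$, both of degree at most $qr$ in $x$. No exponent in the cycle equation reaches $L$, so it gives two identities in $\bbF_4[x]$:
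\begin{align}
au&=bv,\label{eq:zeroth}\\
au_1+bv_1&=\omega^2u+v.\label{eq:first}
\end{align}
We will use the derivatives $xa'=x^M$ and $xb'=\omega x^r$.

We first show that $u(1)\ne0$. The rational function $a/b$ takes the value $a'(1)/b'(1)=\omega^2$ at $x=1$. Suppose that $u(1)=0$. Then $v(1)=0$, and $\omega^2u+v=(\omega^2+a/b)u$ vanishes to order at least two at $1$. Differentiating \eqref{eq:first} at $1$ gives $v_1(1)=\omega^2u_1(1)$. Over $R_\chi$, the cycle is then $u_1(1)(\epsilon_1,\omega^2\epsilon_1)$. By \eqref{eq:localAB} this is a boundary, which contradicts Lemma \ref{lem:local}.

Next we show that $u$ vanishes at every root $\zeta\ne1$ of $b$. If $a(\zeta)\ne0$, this follows from \eqref{eq:zeroth}. Otherwise $\zeta^M=1$, and \eqref{eq:first} gives $v(\zeta)=\omega^2u(\zeta)$. Differentiating \eqref{eq:zeroth} at $\zeta$ gives
\[
u(\zeta)=\omega\zeta^rv(\zeta)=\zeta^ru(\zeta).
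\]
Since $\zeta^r=\zeta\ne1$, we get $u(\zeta)=0$.

The polynomial $1+x^{rM}$ is squarefree and $b(1)=0$. So by \eqref{eq:H}, the product $uH$ vanishes at every $rM$-th root of unity other than $1$, and does not vanish at $1$. Modulo $1+x^{rM}$, it is therefore a non-zero multiple of $1+x+\dots+x^{rM-1}$. It follows that $|u|\,|H|\ge rM$, and hence
\[
|u|\ge r\,\frac{4^j-1}{3^j-1}\ge(4/3)^jr .
\]
Finally, $u$ was obtained from the first block of the binary cycle by setting $y=\omega$ and $\sigma_1=1$. Neither substitution increases weight.
\end{proof}

\begin{ex}
For $j=9$ we have $(4/3)^j>13$. The cover $Q_1$ of $Q_0$ then violates $d_h\le hd$, and the cover $Q_2$ of $Q_1$ violates $d\le d_h$. \hfill$\blacksquare$
\end{ex}

\subsection{Triple Covers}

For odd $h$, the lower bound of \cite{SRB} assumes that $k_h=k$. Without this assumption, the distance can collapse to a constant.

\begin{thm}
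\label{thm:triple}
For every power of two $L\geq2$, there is a $[[6L^2,4,d\ge L]]$ BB code with a triple cover of distance at most 6. Both codes have connected Tanner graphs and three terms in each polynomial.
\end{thm}

\begin{proof}
Let $x_1,x_2,y,\sigma$ generate a direct product of cyclic groups of orders $L,L,3,3$. This group is $\langle x_1\sigma\rangle\times\langle x_2y\rangle\cong\bbZ_{3L}\times\bbZ_{3L}$. Define the cover by
\[
\tilde A=1+\sigma yx_1+\sigma^2y^2x_2,\qquad\tilde B=1+\sigma y^2x_1+\sigma^2yx_2,
\]
and obtain the base code, on $\bbZ_L\times\bbZ_{3L}$, by setting $\sigma=1$. Both polynomials contain the term 1, and their terms generate the group, so both Tanner graphs are connected.

In the base code, setting $y=1$ gives $A=1+x_1+x_2$, which is a unit because $A^L=1$. By Lemma \ref{lem:local} and Remark \ref{rmk:F4}, it suffices to work at $y=\omega$. There
\[
A=\omega(1+x_1)+\omega^2(1+x_2),\qquad B=\omega^2(1+x_1)+\omega(1+x_2).
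\]
These generate the ideal $(1+x_1,1+x_2)$, so $k=4$. The invertible map
\[
(u,v)\mapsto(\omega u+\omega^2v,\ \omega^2u+\omega v)
\]
identifies their cycles and boundaries with those of the pair $(1+x_1,1+x_2)$, which defines the $L\times L$ toric code over $\bbF_4$. A non-trivial toric cycle crosses each of $L$ parallel cuts of the torus, so one of its two blocks has weight at least $L$. The support of that block lies in the union of the supports of $u$ and $v$. Hence $d\ge L$.

In the cover, let $w=1+y+y^2$. Since $yw=w$, we have $\tilde Aw=\tilde Bw$, so $(w,w)$ is a cycle of weight 6. At $x_1=x_2=y=1$ and $\sigma=\omega$, both $\tilde A$ and $\tilde B$ vanish while $w=1$. So this cycle is not a boundary.
\end{proof}

\begin{ex}
For $L=8$, a $[[384,4,d\ge8]]$ code has a triple cover of distance at most 6. \hfill$\blacksquare$
\end{ex}

\subsection{Qudit Codes}

Over a general finite field, cycles are defined by $Au+Bv=0$, and boundaries are the pairs $(Bw,-Aw)$. Extending the field preserves $k$ and $d$, as one sees by expanding a cycle in a basis of the extension. So the counterexamples above apply over every finite field of characteristic two.

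In odd characteristic, take $A=(1+x)(1-x)$ and $B=(1+x)(1-y)$, with $l=m=L\ge5$ odd. Then $1+x$ is a unit, so this is the toric code of distance $L$. In the double cover with the same polynomials and $\tilde l=2L$, the pair $(1-y,\,x-1)$ is a cycle of weight 4. It is non-zero at the common zero $(x,y)=(-1,1)$ of $A$ and $B$, so it is non-trivial. Thus $d_h\le4<d$, and the qudit conjecture fails over every finite field.

\section{Conclusion}

We have shown that BB codes of fixed check weight are not limited to square-root distance. A single $[[18,4,3]]$ code has explicit covers with distance $\Omega(n^{0.519})$. We have also shown that the conjectured bounds $d\le d_h\le hd$ fail in both directions, so the restrictions on $h$ and $k_h$ in the theorems of \cite{SRB} reflect real behaviour of cover codes.

Several questions remain. We have no reason to think that the exponent $\alpha$ is optimal, even for our codes, and the gap to the upper bound of $6/7$ is wide. The proof gives a very small constant $c_0$, so it says nothing useful about short codes. Our construction has four logical qubits and splits its check weight as $2+7$. It would be interesting to pass $\sqrt n$ with three terms in each polynomial, or with connected codes whose number of logical qubits grows. Finally, the codes of Theorem \ref{thm:double} are very long, and we do not know the smallest double cover that violates either bound.

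\begin{thebibliography}{99}

\bibitem{FML} M. H. Freedman, D. A. Meyer and F. Luo. $\bbZ_2$-systolic freedom and quantum codes. In \textit{Mathematics of Quantum Computation}, Chapman \& Hall/CRC (2002).

\bibitem{HHO} M. B. Hastings, J. Haah and R. O'Donnell. Fiber bundle codes: breaking the $N^{1/2}\operatorname{polylog}(N)$ barrier for quantum LDPC codes. \textit{Proc. STOC} (2021).

\bibitem{PK} P. Panteleev and G. Kalachev. Quantum LDPC codes with almost linear minimum distance. \textit{IEEE Trans. Inf. Theory} 68 (2022).

\bibitem{BE} N. P. Breuckmann and J. N. Eberhardt. Balanced product quantum codes. \textit{IEEE Trans. Inf. Theory} 67 (2021).

\bibitem{PKgood} P. Panteleev and G. Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. \textit{Proc. STOC} (2022).

\bibitem{Bravyi} S. Bravyi, A. W. Cross, J. M. Gambetta, D. Maslov, P. Rall and T. J. Yoder. High-threshold and low-overhead fault-tolerant quantum memory. \textit{Nature} 627, 778 (2024).

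\bibitem{KP} A. A. Kovalev and L. P. Pryadko. Quantum Kronecker sum-product low-density parity-check codes with finite rate. \textit{Phys. Rev. A} 88, 012311 (2013).

\bibitem{LP} H.-K. Lin and L. P. Pryadko. Quantum two-block group algebra codes. arXiv:2306.16400 (2023).

\bibitem{Arnault} F. Arnault, P. Gaborit, W. Rozendaal, N. Saussay and G. Z\'emor. A variant of the Bravyi--Terhal bound for arbitrary boundary conditions. arXiv:2502.04995 (2025).

\bibitem{Hopkin} C. M. Hopkin, V. V. Albert and D. J. Williamson. Translation-invariant quantum low-density parity-check codes from compactified fracton models. arXiv:2605.19298 (2026).

\bibitem{WP} R. Wang and L. P. Pryadko. Distance bounds for generalized bicycle codes. \textit{Symmetry} 14, 1348 (2022).

\bibitem{KalP} G. Kalachev and P. Panteleev. On the minimum distance in one class of quantum LDPC codes. \textit{Intelligent Systems. Theory and Applications} (2020).

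\bibitem{Aswanth} T. Aswanth, S. Dang, G. K. Verma and N. Kashyap. Weight-6 generalized bicycle codes with growing dimension and minimum distance. arXiv:2611.37930 (2026).

\bibitem{SRB} B. C. B. Symons, A. Rajput and D. E. Browne. Sequences of bivariate bicycle codes from covering graphs. arXiv:2511.13560 (2025).

\bibitem{Guemard} V. Gu\'emard. Lifts of quantum CSS codes. arXiv:2404.16736 (2024).

\bibitem{Aydin} A. Aydin, I. Tamo and A. Barg. Breaking the bicycle frame: coset-based quantum LDPC codes. arXiv:2606.17268 (2026).

\bibitem{Hirasaki} Y. Hirasaki and J. Y. Lee. Lifting lifted product codes. arXiv:2607.28621 (2026).

\bibitem{Sabo} E. Sabo, M. B. Can and D. Marquis. Spectral theory of semisimple bivariate bicycle codes. arXiv:2608.27565 (2026).

\bibitem{Hastings} M. B. Hastings. Weight reduction for quantum codes. \textit{Quantum Inf. Comput.} 17 (2017).

\bibitem{vLW} J. H. van Lint and R. M. Wilson. On the minimum distance of cyclic codes. \textit{IEEE Trans. Inf. Theory} 32 (1986).

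\bibitem{Haah} J. Haah. Commuting Pauli Hamiltonians as maps between free modules. \textit{Commun. Math. Phys.} 324 (2013).

\bibitem{Yoshida} B. Yoshida. Exotic topological order in fractal spin liquids. \textit{Phys. Rev. B} 88, 125122 (2013).

\bibitem{Bluher} A. W. Bluher. On $x^{q+1}+ax+b$. \textit{Finite Fields Appl.} 10 (2004).

\end{thebibliography}

\end{document}
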